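\documentclass[aps,prb,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\se}{\sigma_{\rm eff}}
\begin{document}

\title{Scattering by Polydisperse Fractal Aggregates:
An Exact Solution for the Fractal-to-Porod Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small-angle scattering intensity $I(q)$ is calculated exactly for a
three-dimensional off-lattice model of fractal aggregates, the equilibrium
tree-like clusters of touching, non-overlapping spheres. The number of
particles and their diameters are arbitrary. For large aggregates, $q^4I(q)$
is obtained in closed form in terms of the characteristic function of the
size distribution. The fractal and Porod asymptotes are shown to cross at
$3\sqrt2\langle a^2\rangle/\langle a^3\rangle$, whatever the shape of this
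distribution. For a narrow distribution of mean $a_0$ and standard deviation
$\sigma$, the first maximum of $q^4I(q)$ lies at
$q_c=(2\pi/a_0)(1-4\sigma^2/a_0^2+\cdots)$. It is also shown that the shape
of the curve determines the whole size distribution, and explicit formulae
are given for $a_0$ and $\sigma$.
\end{abstract}

\pacs{61.05.cf, 61.43.Bn, 61.43.Hv}
\maketitle

Much of what is known about the structure of aerogels, soots and colloidal
flocs comes from small-angle scattering \cite{FKS,VWPC,Sor}. As the wave
vector $q$ increases, the intensity $I(q)$ scattered by such an aggregate
passes from a Guinier plateau to a fractal regime $q^{-D}$, and then to the
Porod regime $q^{-4}$ \cite{GF}. The second crossover is commonly used to
measure the primary particles. It is difficult to calculate, because contacts,
excluded volume and the spread of the diameters all matter at this scale.

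Hasmy, Vacher and Jullien \cite{HVJ} studied it on simulated cluster-cluster
aggregates of 128 spheres, whose diameters had a truncated Gaussian
distribution of mean $a_0$ and standard deviation $\sigma$. They located the
crossover at the first maximum $q_c$ of $q^4I(q)$ and, for
$\se=\sigma/a_0>0.1$, fitted their data by:
\begin{equation}
q_c=\frac{2\pi}{a_0}(1-1.6\,\se). \label{fit}
\end{equation}
Later work has used further simulations of polydisperse systems
\cite{BAR,EP,GO}, pair correlations fitted to simulations \cite{LWM}, and
approximate scattering functions \cite{BKP,LPA}. Exact expressions exist for
branched structures whose units may overlap freely \cite{SP}. We know of none
that includes contacts, excluded volume and polydispersity together. In this
letter we derive such an expression for a model with $D=2$. It is
Eq.~(\ref{IN}) for a finite aggregate and Eq.~(\ref{Y}) for an infinite one.
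From it we obtain exact laws for the crossover, Eqs.~(\ref{qx}) and
(\ref{qc}), and we solve the inverse problem of finding the size distribution
from $I(q)$.

The model is the continuum branched polymer of Brydges and Imbrie
\cite{BI1,BI2}. These authors proved that its generating function is that of a
hard-core gas in two fewer dimensions, in line with the prediction of Parisi
and Sourlas \cite{PS}. They extended this reduction to several species, and
calculated the two-point function of equal spheres at fixed activity
\cite{BI2}. Kenyon and Winkler \cite{KW} then represented the projection on an
axis of a polymer of equal spheres by a random tree. Our first step extends
their argument to unequal spheres. What is new here is the resulting pair
correlation for prescribed diameters, the closed form of the intensity, and
their consequences.

Consider $N\ge2$ spheres of given diameters $a_1,\dots,a_N>0$, and put
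$\ell_{ij}=(a_i+a_j)/2$ and $L=\sum_ia_i$. An aggregate is specified by a tree
$T$ on the $N$ labels and by the direction of each of its bonds. Bonded spheres
touch, and no two spheres may overlap. If $r_{ij}$ is the distance between
centers, the statistical weight is \cite{BI2}:
\begin{equation}
\prod_{ij\in T}\ell_{ij}\,\dd\Omega_{ij}\;
\prod_{ij\notin T}\theta(r_{ij}-\ell_{ij}), \label{weight}
\end{equation}
where $\dd\Omega$ is the element of solid angle and $\theta$ the step function.
All trees are summed over, and $\E$ denotes the normalised average. For equal
spheres all loopless clusters are equally likely. For unequal spheres the
factor $\ell_{ij}$ is part of the model, and is needed for the solution. The
mean intensity is:
\begin{equation}
I(q)=\sum_{i,j}A_iA_j\,\E\frac{\sin qr_{ij}}{qr_{ij}},\qquad
A_i=\frac{4\pi}{q^3}\Big(\sin\frac{qa_i}2-\frac{qa_i}2\cos\frac{qa_i}2\Big).
\label{debye}
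\end{equation}
By isotropy, the average in (\ref{debye}) equals $\E\,e^{iq(x_j-x_i)}$, where
$x_i$ is the coordinate of the $i$-th center along $\vec q$. Only the joint law
of the $x_i$ is therefore needed.

We use the following theorem of Kenyon and Winkler (Ref.~\onlinecite{KW},
Sec.~2.4 of the arXiv version). Let $G$ be a graph on $N$ vertices, with a
positive length attached to each edge. Consider the configurations of $N$
points of the plane, up to translation, in which the two ends of each edge are
at least that length apart, with equality on a spanning tree. Their volume,
measured by the $N-1$ angles of the tree edges and summed over the trees, is:
\begin{equation}
(2\pi)^{N-1}M(G),\qquad M(G)=\Big|\sum_{G'}(-1)^{|G'|}\Big|, \label{planar}
\end{equation}
whatever the lengths. Here $G'$ runs over the connected spanning subgraphs of
$G$, and $|G'|$ is the number of edges. By Whitney's expansion \cite{Whi},
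$M(G)$ is the absolute value of the linear coefficient of the chromatic
polynomial of $G$.

For one bond, $\ell\,\dd\Omega=\dd x\,\dd\phi$, where $x$ is its projection on
the axis and $\phi$ its azimuth. Fix all the $x_i$. Sphere $i$ projects on the
interval $(b_i,b_i+a_i)$, with $b_i=x_i-a_i/2$. Let $G$ join the pairs whose
intervals overlap. Only these pairs constrain the transverse coordinates, and
they do so as in the theorem, with lengths
$[\ell_{ij}^2-(x_i-x_j)^2]^{1/2}$. Hence the density of the $x_i$, up to
translation, is proportional to $M(G)$.

To evaluate $M(G)$, colour the intervals with $\lambda$ colours in order of
increasing $b_j$. The earlier neighbours of $j$ are the $\gamma_j$ intervals
containing the point $b_j$, and these all overlap each other. The chromatic
polynomial is thus $\prod_j(\lambda-\gamma_j)$, and $M(G)$ is the product of
the $\gamma_j$ over all intervals but the first. This product counts the ways of
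giving each of these intervals a parent $p(j)$ whose interval contains $b_j$.
In other words:
\begin{equation}
M(G)=\sum_\tau\ \prod_{j\ne{\rm root}}
\mathbf 1\big[\,0<b_j-b_{p(j)}<a_{p(j)}\big], \label{proj}
\end{equation}
where $\tau$ runs over all rooted trees on the $N$ labels. The integral of
(\ref{proj}) over relative positions is given by Cayley's formula \cite{Sta}:
\begin{equation}
\sum_\tau\ \prod_{j\ne{\rm root}}a_{p(j)}=L^{N-1}. \label{cayley}
\end{equation}
The projected aggregate can therefore be generated as follows. One draws $\tau$
with probability $\prod_j(a_{p(j)}/L)$, and then draws each $b_j-b_{p(j)}$
independently and uniformly in $(0,a_{p(j)})$. Note that $\tau$ is an auxiliary
tree, distinct from the contact tree $T$.

The probability that $\tau$ contains a given subtree, with given parent-child
relations, is the product of $a_{p(j)}/L$ over the edges of that subtree. To
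see this, contract the subtree to one vertex carrying the sum of its diameters.
This leaves $L$ unchanged, and (\ref{cayley}) shows that the factors
$a_{p(j)}/L$ of the remaining edges sum to one.

We can now calculate $\E\,e^{iq(b_j-b_i)}$ by summing over the path
$i=v_0,v_1,\dots,v_n,v_{n+1}=j$ which joins $i$ to $j$ in $\tau$, and over the
vertex $v_m$ of this path nearest to the root. Define:
\begin{equation}
h_v=\frac1L\int_0^{a_v}e^{iqx}\dd x=\frac{e^{iqa_v}-1}{iqL}. \label{h}
\end{equation}
An edge whose parent is $v$ contributes $h_v$ if it is followed away from the
root, and the complex conjugate $\bar h_v$ otherwise. The path thus contributes
$C_m=\prod_{k=1}^m\bar h_{v_k}\prod_{k=m}^nh_{v_k}$. Put
$P_m=\prod_{k=1}^m\bar h_{v_k}\prod_{k=m+1}^nh_{v_k}$. Since
$iqL|h_v|^2=h_v-\bar h_v$, one has:
\[
iqL\,C_m=\begin{cases}
(e^{iqa_i}-1)P_0, & m=0,\\
P_{m-1}-P_m, & 1\le m\le n,\\
(1-e^{-iqa_j})P_n, & m=n+1.
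\end{cases}
\]
As $P_n=\bar P_0$, the sum over $m$ telescopes to
$e^{iqa_i}P_0-e^{-iqa_j}\bar P_0$. Multiplying by $e^{iq(a_j-a_i)/2}$ to return
to the centers, we obtain, for $i\ne j$:
\begin{subequations}\label{pair}
\begin{equation}
\E\frac{\sin qr_{ij}}{qr_{ij}}=\frac2{qL}\,\im\big[e^{iq\ell_{ij}}W_{ij}\big],
\end{equation}
with:
\begin{equation}
W_{ij}=\sum_{n\ge0}\ \sideset{}{'}\sum_{v_1,\dots,v_n}h_{v_1}\cdots h_{v_n}
=\int_0^\infty e^{-t}\prod_{v\ne i,j}(1+th_v)\,\dd t. \label{W}
\end{equation}
\end{subequations}
The prime means that the indices differ from each other and from $i$ and $j$.
The last form follows from $\int_0^\infty t^ne^{-t}\dd t=n!$. With
$B_i=A_ie^{iqa_i/2}$, the intensity is, for every $N$ and every $q>0$:
\begin{equation}
I(q)=\sum_iA_i^2+\frac2{qL}\,\im\sum_{i\ne j}B_iB_jW_{ij}. \label{IN}
\end{equation}

We next let $N\to\infty$ at fixed $q>0$. The diameters are drawn independently
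from any distribution on $a>0$ with a finite fourth moment, and the limits hold
with probability one. Brackets denote averages over this distribution,
$m_n=\langle a^n\rangle$ and $a_0=m_1$. The result involves a single function:
\begin{equation}
F(q)=1+iqa_0-\langle e^{iqa}\rangle. \label{F}
\end{equation}
Indeed $\sum_vh_v$ tends to $\eta=1-F/(iqa_0)$, while $\sum_v|h_v|$ tends to
$\langle2|\sin(qa/2)|\rangle/(qa_0)<1$. The series in (\ref{W}) is therefore
dominated by a geometric series, uniformly in $i$, $j$ and large $N$. In each
of its terms the restrictions on the indices cost only $O(1/N)$, because
$|h_v|\le2/(qL)$. Hence $W_{ij}\to1/(1-\eta)=iqa_0/F$ uniformly, and:
\begin{equation}
J(q)\equiv\lim_{N\to\infty}\frac{I(q)}N
=\langle A^2\rangle+2\,\re\frac{\langle B\rangle^2}F. \label{J}
\end{equation}
This holds for any real amplitude $A(a)$ with $\langle A^2\rangle<\infty$, so
that it also covers coated or hollow particles. For homogeneous spheres,
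$F'=i\langle a(1-e^{iqa})\rangle$ and $F''=\langle a^2e^{iqa}\rangle$ give:
\begin{align*}
q^3\langle B\rangle&=\pi\big\langle2i(1-e^{iqa})-qa(1+e^{iqa})\big\rangle
=i\pi(2F-qF'),\\
q^6\langle A^2\rangle
&=2\pi^2\big\langle4(1-\cos qa)-4qa\sin qa+q^2a^2(1+\cos qa)\big\rangle\\
&=2\pi^2\big[q^2m_2+\re(4F-4qF'+q^2F'')\big].
\end{align*}
The terms $4F-4qF'$ cancel in (\ref{J}), which leaves our main result:
\begin{equation}
\boxed{\;Y(q)\equiv\frac{q^4J(q)}{2\pi^2m_2}
=1+\frac1{m_2}\,\re\Big(F''-\frac{F'^2}F\Big).\;} \label{Y}
\end{equation}

Both regimes are contained in this formula. At large $q$ one has
$F'^2/F=O(1/q)$, so that $Y=1+\langle a^2\cos qa\rangle/m_2+O(1/q)$. The Porod
plateau is thus $Y=1$, and the oscillations about it die out when the
distribution has a density. At small $q$ one has $F\simeq m_2q^2/2$, and
$\langle B\rangle$ tends to the mean volume $V=\pi m_3/6$. Moreover $|A|$ is
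bounded both by $\pi a^3/6$ and by $4\pi a/q^2$. Therefore
$q^2A^2\le2\pi^2a^4/3$, and $q^2\langle A^2\rangle\to0$ by dominated
convergence. Equation (\ref{J}) then gives $J\simeq4V^2/(m_2q^2)$, so that the
fractal exponent is $D=2$ for all these distributions. Equivalently
$Y\simeq(q/q_\times)^2$, where $q_\times$, the point at which the fractal and
Porod asymptotes cross, is:
\begin{equation}
q_\times=3\sqrt2\,\frac{\langle a^2\rangle}{\langle a^3\rangle}
\le\frac{3\sqrt2}{a_0(1+\se^2)}. \label{qx}
\end{equation}
The bound is the Schwarz inequality $m_2^2\le a_0m_3$. It proves that, given
$a_0$, any polydispersity moves this crossover to lower $q$. The factor by which
it is lowered is $(1+\se^2)/(1+3\se^2)$ for a symmetric distribution,
$1/(1+2\se^2)$ for a Schulz distribution and $1/(1+\se^2)^2$ for a log-normal
one.

We now turn to the first maximum $q_c$ of $Y$, which is the definition of the
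crossover used in Ref.~\onlinecite{HVJ}. It is helpful to apply (\ref{J}) to
the amplitude $a\sin(qa/2)$, which is proportional to that of a thin shell.
Then $\langle B\rangle=F'/2$ and $\langle A^2\rangle=(m_2-\re F'')/2$, so that:
\begin{equation}
J_{\rm shell}(q)=\frac{m_2}2\,[2-Y(q)]. \label{shell}
\end{equation}
Since intensities are non-negative, $0\le Y\le2$ for every distribution.

For equal spheres put $y=qa_0$. Taking the squared modulus of
$F+e^{iy}=1+iy$, one finds the structure factor
$S=1+2\re(e^{iy}/F)=y^2/|F|^2$. This is the hard-rod structure factor of Zernike
and Prins \cite{ZP} continued to the pressure $-k_BT/a_0$, as expected from
Ref.~\onlinecite{BI2}. Writing $|F|^2=y^2(1+K^2)\sin^2(y/2)$ and using
(\ref{shell}), we get the monodisperse curve:
\begin{equation}
Y_0=\frac{2K^2}{1+K^2},\qquad K=\frac2y-\cot\frac y2. \label{Y0}
\end{equation}
On $0<y<2\pi$, $K$ increases from $0$ to $\infty$ with a positive derivative.
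The first maximum is therefore exactly at $q_ca_0=2\pi$, and its height is
exactly twice the plateau. This familiar value of $q_c$ is produced by the
correlations between particles, since an isolated sphere has its first maximum
at $qa_0\simeq5.49$. We also note that $Y_0\simeq y^2/18$ near $0$ and
$Y_0\simeq2-(y-2\pi)^2/2$ near $2\pi$.

For a narrow distribution take $a_0=1$, and write $a=1+\epsilon$ and
$\mu_n=\langle\epsilon^n\rangle$. The small parameter is $\delta=\mu_4^{1/2}$,
which bounds $\mu_2=\se^2$ and $|\mu_3|$. The constants in the following
estimates do not depend on the distribution. For $0\le n\le4$ and
$0\le q\le7$:
\[
a^ne^{iqa}=e^{iq}[1+(n+iq)\epsilon]+O(\epsilon^2+\epsilon^4).
\]
Thus $F$ and its first four derivatives are within $O(\delta)$ of their
monodisperse values. The same is true, with two derivatives, of
$F'/q=\int_0^1F''(uq)\dd u$ and of $F/q^2=\int_0^1(1-u)F''(uq)\dd u$. The
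monodisperse $F/q^2$ does not vanish on $[0,7]$. Hence $Y-Y_0$ and its first two
derivatives are $O(\delta)$ on this interval. Now $Y'(0)=0$ because $Y$ is
even, while $Y_0''(0)>0$, $Y_0'>0$ on $(0,2\pi)$ and $Y_0''(2\pi)=-1$. It
follows that, for small $\delta$, $Y$ increases up to a first maximum at
$q_c=2\pi+O(\delta)$. There $Y''=-1+O(\delta)$, so that
$q_c=2\pi+Y'(2\pi)+O(\delta^2)$ and $Y(q_c)=Y(2\pi)+O(\delta^2)$.

At $q=2\pi$ one has $F=2\pi i+O(\delta)$, $F'=O(\delta)$ and
$F''=1+O(\delta)$. Equation (\ref{Y}) and its derivative,
$m_2Y'=\re(F'''-2F'F''/F+F'^3/F^2)$, then give:
\begin{align*}
Y(2\pi)&=2-\langle a^2(1-\cos2\pi\epsilon)\rangle+O(\delta^2),\\
Y'(2\pi)&=-\langle a^3\sin2\pi\epsilon\rangle
-\frac1\pi\langle a(1-\cos2\pi\epsilon)\rangle+O(\delta^2).
\end{align*}
Up to $O(\mu_4)$, the three averages are $2\pi^2(\mu_2+2\mu_3)$,
$6\pi\mu_2+(6\pi-4\pi^3/3)\mu_3$ and $2\pi^2(\mu_2+\mu_3)$. Restoring $a_0$, we
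find:
\begin{subequations}\label{qc}
\begin{align}
q_c&=\frac{2\pi}{a_0}\Big[1-4\se^2+\Big(\frac{2\pi^2}3-4\Big)\mu_3
+O(\mu_4)\Big],\\
Y(q_c)&=2-2\pi^2(\se^2+2\mu_3)+O(\mu_4).
\end{align}
\end{subequations}
The initial shift is quadratic in $\se$, with a coefficient which does not
depend on the shape of the distribution. This is consistent with the slow
initial decrease seen in Ref.~\onlinecite{HVJ}. The term in $\mu_3$ shows that
no relation between $q_c$, $a_0$ and $\sigma$ alone can hold for all
distributions.

For broad distributions one uses (\ref{Y}) directly. It is an elementary
function for the Schulz distribution, where
$\langle e^{iqa}\rangle=(1-iqa_0/k)^{-k}$ with $k=\se^{-2}$. For instance, when
$\se=1$, one has $F=(qa_0)^2/(1-iqa_0)$ and, with $w=(qa_0)^2$:
\begin{equation}
Y=1+\frac{w^2-5w-2}{2(1+w)^3}. \label{expo}
\end{equation}
The derivative has the sign of $1+12w-w^2$. There is thus a single maximum, at
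$q_ca_0=(6+\sqrt{37})^{1/2}\simeq3.48$. This lies beyond the reach of the
linear law (\ref{fit}), which becomes negative for $\se>0.625$.

In an experiment the problem is the inverse one: $Y$ is known, without any need
for absolute units, and the sizes are sought. To solve it we continue (\ref{Y})
to $\im q\ge0$. The function $\eta$ is the Fourier transform of the probability
density ${\rm Prob}(a>x)/a_0$ on $x>0$. Therefore $|\eta|<1$ for $q\ne0$ in this
half-plane, and $F=iqa_0(1-\eta)$ vanishes only at the origin. The function
$(F''-F'^2/F)/m_2$ is then analytic for $\im q>0$ and continuous up to the real
axis, with the value $-1$ at $q=0$. It is bounded, since $|F''|\le m_2$,
$|F'|\le2a_0$ and $|F|\ge|q|a_0-2$. Poisson's formula for its real part, at the
point $q=is$, gives:
\begin{equation}
H(s)\equiv\frac{2s}\pi\int_0^\infty\frac{1-Y(q)}{q^2+s^2}\,\dd q
=\frac1{m_2}\Big(\frac{\psi'^2}\psi-\psi''\Big), \label{H}
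\end{equation}
where $\psi(s)=-F(is)=\langle e^{-sa}\rangle-1+sa_0>0$. As $s\to\infty$,
dominated convergence gives $\psi=sa_0-1+o(1)$, $\psi'=a_0+o(1/s)$ and
$\psi''=o(1/s^2)$. Hence $H=c_1/s+c_2/s^2+o(1/s^2)$, with $c_1=a_0/m_2$ and
$c_2=1/m_2$. The mean and the width follow from the measured curve, with no
assumption on the shape of the distribution:
\begin{equation}
a_0=\frac{c_1}{c_2},\qquad \se^2=\frac{c_2}{c_1^2}-1. \label{inv}
\end{equation}
When $q^2(Y-1)$ has a finite limit, as for the Schulz distribution, the
substitution $s^2/(q^2+s^2)=1-q^2/(q^2+s^2)$ in (\ref{H}) shows that:
\begin{equation}
c_1=\frac2\pi\int_0^\infty(1-Y)\,\dd q,\qquad
c_2=\lim_{q\to\infty}q^2(Y-1).
\end{equation}
As a check, (\ref{expo}) gives $c_1=1/(2a_0)$ and $c_2=1/(2a_0^2)$, and hence
$\se=1$.

In fact $Y$ determines the whole distribution. The function $\psi$ is convex,
$\psi'$ is strictly concave, and both vanish at $0$. Thus $\psi\le s\psi'$ and
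$s\psi''<\psi'$, which implies $H>0$. Suppose that two distributions give the
same $Y$. They have the same $H$, and so the same $a_0$ and $m_2$. The function
$\Delta=\ln(\psi_1/\psi_2)$ then tends to zero both for $s\to0$ and for
$s\to\infty$. By (\ref{H}), $\Delta''=m_2H(1/\psi_2-1/\psi_1)$, which has the
sign of $\Delta$. Consequently $\Delta$ has neither a positive maximum nor a
negative minimum, and it vanishes identically. The two distributions have the
same Laplace transform, and are equal. This uniqueness concerns exact data; we
have not studied the effect of noise.

Equation (\ref{H}) also shows that polydispersity never removes the maximum of
$Y$. If $Y\le1$ everywhere, $sH(s)$ would be non-decreasing, whereas it
approaches $c_1$ from above. So $Y(q_1)>1$ for some $q_1$. Since $H\to0$, $Y$
must later fall below $Y(q_1)$. As $Y(0)=0$, it has a maximum above the plateau.

The crossover to the Guinier regime is obtained from (\ref{IN}) by letting
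$N\to\infty$ at fixed $\kappa=q\xi$, where $\xi=\frac12(Nm_2)^{1/2}$. Since
$\max_va_v=o(N^{1/4})$, the first sum in (\ref{IN}) is $o(N^2)$, and
$B_i=(\pi a_i^3/6)[1+o(1)]$ uniformly. Put $t=uL/(2\xi)$ in (\ref{W}).
Expanding to second order, the logarithm of the integrand tends to
$i\kappa u-u^2/2$, uniformly in $i$ and $j$. With $z_v=ua_v/(2\xi)$, the modulus
of the integrand is at most:
\[
\prod_v(1+z_v)e^{-z_v}\le\exp\Big[-\sum_v\frac{z_v^2}{2(1+z_v)}\Big]
\le e^{-cu^2/(1+u)}
\]
for some $c>0$, because a positive fraction of the diameters are at least
$a_0$. Dominated convergence gives:
\begin{equation}
\frac{I(q)}{(NV)^2}\to\frac1\kappa\int_0^\infty e^{-u^2/2}\sin\kappa u\,\dd u
=1-\frac{\kappa^2}3+\cdots. \label{guinier}
\end{equation}
This is the Gaussian cutoff often used to fit data \cite{Sor}, which is exact
here. Polydispersity leaves its shape unchanged, and enters only through the
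Guinier radius $\xi=\frac12a_0[N(1+\se^2)]^{1/2}$.

The short-range correlations behind these results can be read from
(\ref{pair}). Let $\beta_v(x)$ equal $1/L$ on $(0,a_v)$ and zero elsewhere, so
that $h_v$ is its Fourier transform. Inverting the sine transform gives the
probability density of $r_{ij}$:
\begin{equation}
\rho_{ij}(r)=\frac{2r}L\Big[\delta(r-\ell_{ij})
+\sum_{n\ge1}\ \sideset{}{'}\sum_{v_1,\dots,v_n}
(\beta_{v_1}*\cdots*\beta_{v_n})(r-\ell_{ij})\Big], \label{rho}
\end{equation}
where $\delta(\cdot)$ is the Dirac function and $*$ denotes convolution. Two
given spheres thus touch with probability $(a_i+a_j)/L$. In a large aggregate, a
particle of diameter $a$ has on average $1+a/a_0$ contacts. For equal spheres,
consider the distance distribution
$f(r)=\sum_{i<j}\rho_{ij}(r)/(4\pi r^2N)$. For $a_0\le r<2a_0$ it tends to:
\begin{equation}
f(r)=\frac1{4\pi a_0r}\Big[\delta(r-a_0)+\frac{e^{r/a_0-1}}{a_0}\Big].
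\end{equation}
At $r=2a_0$, where the term $n=1$ ends, it drops by $1/(8\pi a_0^3)$. The model
therefore has both the contact peak and the discontinuity observed in simulated
aggregates \cite{HVJ,HFPJ}.

All these results are derived for the ensemble (\ref{weight}). It shares with
chemically limited cluster-cluster aggregates their tree-like contacts, their
hard cores and, approximately, their fractal dimension. It is however an
equilibrium ensemble, and we have not proved that irreversible growth leads to
the same coefficients. The shift found here is in fact smaller than that given
by (\ref{fit}). For $\se=0.2$, where truncation is negligible, substituting the
Gaussian form $\langle e^{iqa}\rangle=e^{iqa_0-q^2\sigma^2/2}$ in (\ref{Y})
gives $Y=1.585$, $1.586$ and $1.583$ at $qa_0=5.4$, $5.5$ and $5.6$. The maximum
is thus near $5.5$, whereas (\ref{fit}) gives $4.3$. We have not determined the
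origin of this difference. Since (\ref{IN}) holds for any $N$, it provides an
exact reference for simulations aimed at this question.

In summary, the scattering by a self-avoiding fractal aggregate of polydisperse
spheres has been calculated without approximation, from the Guinier regime to
the Porod regime. For this model the empirical description of the crossover is
replaced by a closed formula, valid for any size distribution with a finite
fourth moment. It yields $q_c=2\pi/a_0$ for equal spheres, the shift of $q_c$
with polydispersity, and a general law for the crossing of the asymptotes. It
can also be inverted, so that the shape of the scattering curve determines the
size distribution of the particles.

\end{document}
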